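\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{theo}{Theorem}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rmq}{Remark}
\numberwithin{equation}{section}

\title[Level sets in Dirichlet environment]{A level-set proof of Bouchet's theorem on random walks in Dirichlet environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouchet proved that a random walk in Dirichlet environment on $\Z^d$, $d\geq3$, can be accelerated so that the environment seen from the walker has an absolutely continuous invariant probability, with a density in $L_p$ for all $p$ below an explicit exponent. We give a short and self-contained proof, for the full range of exponents. A union bound over the level sets of the stationary distribution on the torus replaces the finite-energy max-flow min-cut lemma and the estimates on products of Gamma functions. We also derive the consequences: the law of large numbers, the directional $0-1$ law and the displacement exponent.
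\end{abstract}

\maketitle

\section{Introduction}

For a non-reversible random walk in random environment in dimension $d\geq2$, it is rarely known whether the environment seen from the walker has an invariant probability that is absolutely continuous with respect to the static law. When it does, ergodic theory answers many questions about the walk.

Dirichlet environments are one of the few cases where this problem is solved. The reason is Sabot's discovery (\cite{S2}) that on a finite graph with balanced weights, the time reversal of a Dirichlet environment is again Dirichlet. This property yields directional transience (\cite{ST}), and for $d\geq3$ it shows that the invariant probability exists exactly when a parameter $\kappa$, which measures finite traps (\cite{Tournier}), is larger than $1$ (\cite{S}). Bouchet (\cite{B}) then reached all weights by speeding up the walk in the traps. Her accelerated walk is used in later limit theorems (\cite{Poudevigne}). One of her corollaries, the directional $0-1$ law, is the subject of a recent preprint on general elliptic i.i.d.\ environments (\cite{OAI}), which we do not use.

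The proofs in \cite{S} and \cite{B} bound the stationary distribution $\pi$ of the walk on a torus by means of a single flow. This flow must have bounded energy and also respect a sharp capacity on each edge. It is provided by a finite-energy version of the max-flow min-cut theorem (\cite{S}, lemma 2 and section 4). One then has to estimate a product of Gamma functions over the whole torus, into which the acceleration enters at every site. The survey \cite{ST2} gives lighter sketches of the method, at the price of non-optimal parameters. We know of no other proof of Bouchet's theorem.

Here we look instead at the connected component of the origin in $\{\log\pi\geq s\}$, for a suitable normalization of $\pi$. At a high level $s$ this component is unlikely to be large, by time reversal and a crude bound in which no constant matters. If it is small, we take a union bound over the components at the levels $s+1,\dots,s+m$. There are polynomially many possibilities, and each component costs the exponential of minus the weight of its boundary. This gives Bouchet's exponent directly, with no capacity-constrained flow and no Gamma products. The same union bound also replaces the induction on quotient graphs in the appendix of \cite{B}.

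The torus approximation, the comparison of $\pi$ with its geometric mean and the use of time reversal are taken from \cite{S}, and the splitting according to exit paths from \cite{B}. The role of the boundary weight as the cost of a trap is due to \cite{Tournier}. Our contribution is the level-set argument, which combines the discrete co-area formula with a count in the manner of Peierls. Other borrowed arguments are credited where they appear. Only textbook results are used without proof.

\section{Definitions and statement of the results}

Throughout, $d\geq3$. Let $e_1,\dots,e_d$ be the coordinate vectors of $\Z^d$, let $e_{i+d}=-e_i$, and let $\|\cdot\|$ be the $\ell^1$ norm. An edge is an ordered pair $e=(\underline e,\overline e)$ of neighbours, $\underline e\sim\overline e$. An environment $\omega\in\Omega$ gives each edge a number $\omega_e=\omega(\underline e,\overline e)>0$, with $\sum_{y\sim x}\omega(x,y)=1$ for every $x$. The walk $(Z_n)$ with these transition probabilities, started at $x$, has law $P_x^\omega$. The shifts are given by $\tau_x\omega(y,z)=\omega(x+y,x+z)$.

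Fix weights $\alpha_1,\dots,\alpha_{2d}>0$ with sum $\alpha_0$, and put $\alpha_e=\alpha_i$ for $e=(x,x+e_i)$. Under $\P$, the vectors $(\omega(x,x+e_i))_{i\leq2d}$, $x\in\Z^d$, are independent, with density proportional to $\prod_iy_i^{\alpha_i-1}$ on the simplex. We write $\P_0=\E[P_0^\omega(\cdot)]$ for the annealed law and $\E_0$ for its expectation. Set
\[ d_\alpha=\frac1{\alpha_0}\sum_{i=1}^{2d}\alpha_ie_i,\qquad \kappa=2\alpha_0-\max_{i\leq d}(\alpha_i+\alpha_{i+d}). \]

Let $\Lambda\ni0$ be finite and connected, and let $\partial\Lambda$ be the set of its points that have a neighbour outside $\Lambda$. Let $\Sigma$ be the finite set of self-avoiding paths from $0$ whose last vertex, and no other, lies outside $\Lambda$. For a path $\sigma$ put $\omega_\sigma=\prod_{e\in\sigma}\omega_e$, and define
\[ \gamma^\omega(0)=\Big(\sum_{\sigma\in\Sigma}\omega_\sigma\Big)^{-1},\qquad\gamma^\omega(x)=\gamma^{\tau_x\omega}(0). \]
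The accelerated walk is $X_t=Z_n$ for $t_n\leq t<t_{n+1}$, where $t_n=\sum_{k<n}\eta_k/\gamma^\omega(Z_k)$ and the $\eta_k$ are independent standard exponential variables. We shall check that $t_n\to\infty$ almost surely. The process $\overline\omega_t=\tau_{X_t}\omega$ is Markov, with generator
\[ Rg(\omega)=\gamma^\omega(0)\sum_{x\sim0}\omega(0,x)\big(g(\tau_x\omega)-g(\omega)\big). \]
A probability on $\Omega$ is invariant for $R$ if it is stationary for this process (see remark \ref{rem:generator} for the infinitesimal formulation).

For $K\subset\Z^d$, let $\partial_+K$ be the set of edges from $K$ to $K^c$, and let $\alpha(\partial_+K)$ be the sum of their weights. The main result is theorem 1 of \cite{B} (we use the numbering of the arXiv version).

\begin{theo}[Bouchet]\label{th1}
Let
\[ \kappa^\Lambda=\min\{\alpha(\partial_+K):\ K\text{ finite and connected},\ 0\in K,\ K\cap\partial\Lambda\neq\emptyset\}, \]
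and assume $\kappa^\Lambda>1$. Then exactly one probability $\Q\ll\P$ is invariant for $R$. Its density belongs to $L_p(\P)$ whenever $1\leq p<\kappa^\Lambda$.
\end{theo}

\begin{rmq}\label{rem:lines}
Each line parallel to $e_i$, $i\leq d$, that meets a finite set $K$ contributes at least $\alpha_i+\alpha_{i+d}$ to $\alpha(\partial_+K)$. Hence $\alpha(\partial_+K)\geq\kappa$ if $K$ contains two neighbours, and $\kappa^\Lambda\to\infty$ along growing cubes $\Lambda$ centred at $0$.
\end{rmq}

The remaining statements are theorem 2, corollaries 3 and 4 (for $d\geq3$) and theorem 5 of \cite{B}. We say that a real process \emph{oscillates} if its lower limit is $-\infty$ and its upper limit is $+\infty$.

\begin{theo}\label{th2}
If $\kappa^\Lambda>1$, then $X_t/t$ converges $\P_0$-a.s.\ to a deterministic vector $v$. For each $i$, the numbers $v\cdot e_i$ and $d_\alpha\cdot e_i$ are both positive, both negative or both zero. If $l\in\R^d\setminus\{0\}$ and $v\cdot l=0$, then $X_t\cdot l$ oscillates $\P_0$-a.s.
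\end{theo}

\begin{corollary}\label{cor}
For all weights and all $l\in\R^d\setminus\{0\}$, one of the events $\{Z_n\cdot l\to+\infty\}$, $\{Z_n\cdot l\to-\infty\}$, $\{Z_n\cdot l\text{ oscillates}\}$ has $\P_0$-probability $1$. For $l=e_i$, these cases correspond to $d_\alpha\cdot e_i>0$, $<0$ and $=0$.
\end{corollary}

\begin{theo}\label{th3}
If $\kappa\leq1$, $l\in\{e_1,\dots,e_{2d}\}$ and $d_\alpha\cdot l\neq0$, then
\[ \lim_{n\to\infty}\frac{\log|Z_n\cdot l|}{\log n}=\kappa\qquad\P_0\text{-a.s.} \]
\end{theo}

In \cite{B} this last limit is stated in probability. Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on the size $N$ of the torus.

\section{Proof of theorem \ref{th1}}

For $N\geq3$, let $\P_N$ be the law of the i.i.d.\ Dirichlet environment on $T_N=(\Z/N\Z)^d$. We view functions and environments on $T_N$ as periodic ones on $\Z^d$. Let $\pi$ be the stationary distribution of $(Z_n)$ on $T_N$, and set
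\[ u(x)=\log\pi(x)-\frac1{N^d}\sum_{y\in T_N}\log\pi(y),\qquad h_N(\omega)=\frac{\ee^{u(0)}}{\gamma^\omega(0)}. \]
Since $\pi(x)\omega(x,y)\leq\pi(y)$, we have
\begin{equation}\label{slope}
\omega(x,y)\leq\ee^{u(y)-u(x)}\qquad\text{for all }x\sim y.
\end{equation}
The theorem rests on the following estimate.

\begin{lemma}\label{lem:main}
We have $\inf_N\E_N[h_N]>0$, and $\limsup_N\E_N[h_N^p]<\infty$ for $1\leq p<\kappa^\Lambda$.
\end{lemma}

Steps 1 to 3 prove the lemma. Step 4 is the routine passage to the limit, which we write out because the jump rates are unbounded.

\subsection*{Step 1: large level sets}
We use the time reversal property of \cite{S2}. Its short proof is recalled in the appendix.

\begin{lemma}[Sabot]\label{lem:reversal}
Consider a finite strongly connected directed graph, possibly with multiple edges. Give it weights $\alpha_e>0$ such that at each vertex the incoming and outgoing weights have the same sum. Let $\omega$ be a Dirichlet environment with these weights, $\pi$ its stationary distribution, and $\check e$ the reversal of an edge $e$. Then $\check\omega_{\check e}=\pi(\underline e)\,\omega_e/\pi(\overline e)$ is a Dirichlet environment on the reversed graph, in which $\check e$ has weight $\alpha_e$.
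\end{lemma}

\begin{lemma}\label{lem:large}
For every $r>0$ there is an integer $n$ such that, for all $N$, all $A\subset T_N$ with $|A|=n$ and all $s\in\R$,
\[ \P_N\big(\min_Au\geq s\big)\leq2\ee^{-rs}. \]
\end{lemma}

\begin{proof}
The function $\rho=\frac1n\1_A-N^{-d}$ has sum zero, so there is $\phi:T_N\to\R$ with $\rho(x)=\sum_{y\sim x}(\phi(x)-\phi(y))$. For $i\leq d$ put $\theta_i(x)=\phi(x+e_i)-\phi(x)$, and let $\mathcal E=\sum_{i,x}\theta_i(x)^2$.

We first check that $\mathcal E$ is small. For integer $k\in(-N/2,N/2]^d$, let $\hat\rho(k)=\sum_x\rho(x)\ee^{-2\mathrm i\pi k\cdot x/N}$. Then $|\hat\rho|\leq1$, and $N^{-d}\sum_k|\hat\rho(k)|^2\leq1/n$ by Parseval's identity. Use $|\sin(\pi k_i/N)|\geq2|k_i|/N$ and split the sum at $|k|=\delta N$. As $d\geq3$, we get for every $\delta>0$
\[ \mathcal E=\frac1{N^d}\sum_{k\neq0}\frac{|\hat\rho(k)|^2}{4\sum_i\sin^2(\pi k_i/N)}
\leq\sum_{0<|k|\leq\delta N}\frac{N^{2-d}}{|k|^2}+\frac1{\delta^2n}\leq C\delta^{d-2}+\frac1{\delta^2n}. \]
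Thus $\mathcal E\to0$ as $n\to\infty$, uniformly in $A$ and $N$.

Since $u$ has sum zero, summation by parts gives
\[ \frac1n\sum_{x\in A}u(x)=\sum_{i=1}^d\sum_x\theta_i(x)\big(u(x+e_i)-u(x)\big)=\sum_{i=1}^d(S_i-\check S_i), \]
where, with $m_i=\E[\log\omega(0,e_i)]$,
\[ S_i=\sum_x\theta_i(x)\big(\log\omega(x,x+e_i)-m_i\big),\quad \check S_i=\sum_x\theta_i(x)\big(\log\check\omega(x+e_i,x)-m_i\big). \]
By lemma \ref{lem:reversal}, $\check S_i$ has the same law as $S_i$. For fixed $i$, the variables $\xi_x=\log\omega(x,x+e_i)-m_i$ are i.i.d.\ and centred, and their Laplace transform is finite near $0$. So $\E_N[\ee^{\lambda\xi_x}]\leq\ee^{C\lambda^2}$ for $|\lambda|\leq c$. When $n$ is large we have $2dr|\theta_i(x)|\leq2dr\sqrt{\mathcal E}\leq c$, and by convexity
\[ \E_N\Big[\exp\Big(\frac rn\sum_{x\in A}u(x)\Big)\Big]\leq\frac1{2d}\sum_{i=1}^d\E_N\big[\ee^{2drS_i}+\ee^{-2dr\check S_i}\big]\leq\ee^{C(2dr)^2\mathcal E}\leq2. \]
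Markov's inequality concludes.
\end{proof}

\subsection*{Step 2: small level sets}
Given a function $u$ on $\Z^d$, let $K_s$ be the connected component of $0$ in $\{x\in\Z^d:u(x)\geq s\}$, with $K_s=\emptyset$ if $u(0)<s$. These sets decrease with $s$.

\begin{lemma}\label{lem:small}
Let $B\subset\Z^d$ be finite, and let $\omega$ be a random environment that has the same law as under $\P$ at the sites of $B$. Let $u:\Z^d\to\R$ be any random function satisfying \eqref{slope}. For all $s\in\R$, $\beta>0$ and integers $m\geq1$, the event
\[ \big\{K_{s+j}\subset B\text{ and }\alpha(\partial_+K_{s+j})\geq\beta\text{ for }j=1,\dots,m\big\} \]
has probability at most $(Cm)^{|B|}\ee^{-\beta m}$, where $C$ depends only on the weights.
\end{lemma}

\begin{proof}
For all $a_1,\dots,a_{2d}>0$,
\begin{equation}\label{onesite}
\P\big(\omega(0,e_i)\leq a_i\text{ for all }i\big)\leq C\prod_ia_i^{\alpha_i}.
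\end{equation}
Indeed, the simplex is covered by the $2d$ regions $\{y_j\geq1/(2d)\}$. On the $j$-th one, bound $y_j^{\alpha_j-1}$ by $2d\,a_j^{\alpha_j}$ and integrate each other coordinate $y_i$ over $[0,a_i]$.

Now fix deterministic sets $B\supset A_1\supset\dots\supset A_m$ with $\alpha(\partial_+A_j)\geq\beta$. For $\underline e\in B$, let $k_e$ be the number of $j$ such that $e\in\partial_+A_j$. Suppose that $K_{s+j}=A_j$ for all $j$. Whenever $e\in\partial_+A_j$ we have $u(\overline e)<s+j\leq u(\underline e)$. So if $k_e\geq1$, then $u$ drops by at least $k_e-1$ along $e$, and \eqref{slope} gives $\omega_e\leq\ee^{1-k_e}$. This is also true if $k_e=0$. By \eqref{onesite} and independence, the probability that $K_{s+j}=A_j$ for all $j$ is at most
\[ C^{|B|}\exp\Big(-\sum_e\alpha_ek_e\Big)=C^{|B|}\exp\Big(-\sum_{j=1}^m\alpha(\partial_+A_j)\Big)\leq C^{|B|}\ee^{-\beta m}. \]
A decreasing sequence $(A_j)$ is determined by the number of its terms that contain each point of $B$. Hence there are at most $(m+1)^{|B|}$ sequences.
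\end{proof}

\subsection*{Step 3: proof of lemma \ref{lem:main}}
Translation invariance gives $\E_N[u(0)]=0$. For any $\sigma\in\Sigma$ we have $h_N\geq\ee^{u(0)}\omega_\sigma$, so by Jensen's inequality $\E_N[h_N]\geq\exp\E[\log\omega_\sigma]>0$.

For the upper bound, \eqref{slope} gives $\ee^{u(0)}\omega_\sigma\leq\ee^{u(x)}$ for every vertex $x$ of $\sigma$. Therefore
\begin{equation}\label{hN}
h_N\leq\sum_{\sigma\in\Sigma}\exp\big(\min_\sigma u\big).
\end{equation}
Fix $\sigma\in\Sigma$, and $\epsilon>0$ with $(1+\epsilon)p<\kappa^\Lambda$. Take $n$ from lemma \ref{lem:large} with $r=\kappa^\Lambda/\epsilon$. Let $B=\{-n,\dots,n\}^d$ and $N>2n$, so that $B$ embeds in $T_N$. Suppose that $\min_\sigma u\geq(1+\epsilon)m$ for an integer $m\geq1$, and put $s=\epsilon m$. There are two cases.
\begin{itemize}
\item If $K_s\not\subset B$, then $u\geq s$ on some self-avoiding path from $0$ with $n$ vertices. There are at most $(2d)^n$ such paths, and lemma \ref{lem:large} applies to each.
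\item If $K_s\subset B$, then $K_{s+1},\dots,K_{s+m}$ are connected subsets of $B$ that contain $\sigma$. They contain $0$ and meet $\partial\Lambda$, so lemma \ref{lem:small} applies with $\beta=\kappa^\Lambda$.
\end{itemize}
Adding the two bounds, we get
\[ \P_N\big(\min_\sigma u\geq(1+\epsilon)m\big)\leq\big(2(2d)^n+(Cm)^{|B|}\big)\,\ee^{-\kappa^\Lambda m}. \]
The right side, multiplied by $\ee^{p(1+\epsilon)m}$, is summable in $m$. So each term of \eqref{hN} is bounded in $L_p(\P_N)$, uniformly in $N>2n$. \qed

\subsection*{Step 4: passage to the limit}
We first show that $X$ is defined at all times.

\begin{lemma}\label{lem:explosion}
Under $\P_0$, $t_n\to\infty$ a.s., and $D=\sup_{t\leq1}\|X_t\|$ satisfies $\P_0(D\geq k)\leq C\ee^{-ck}$.
\end{lemma}

\begin{proof}
Fix $l\in\{e_1,\dots,e_{2d}\}$ and an integer $b\geq1$ with $bl\notin\Lambda$. Let $w(x)$ be the product of the $\omega_e$ along the straight path from $x$ to $x+bl$, so that $1/\gamma^\omega(x)\geq w(x)$. Let $H_j=\inf\{n:Z_n\cdot l=jb\}$. If $H_j<\infty$, the holding time at step $H_j$ is at least $Y_j=w(Z_{H_j})\eta_{H_j}$.

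The path up to $H_j$ and the variables $Y_0,\dots,Y_{j-1}$ involve the environment only in $\{x\cdot l<jb\}$, whereas $w(Z_{H_j})$ involves it only in $\{x\cdot l\geq jb\}$. So given this past, $Y_j$ has the law of $Y_0>0$. It follows that for $t>0$,
\[ \P_0(H_k<\infty,\ t_{H_k}\leq t)\leq\ee^t\,\E_0\Big[\prod_{j<k}\1_{H_j<\infty}\,\ee^{-Y_j}\Big]\leq\ee^t\,\E_0[\ee^{-Y_0}]^k=\ee^{t-ck}. \]
This holds for each $l$, so the walk a.s.\ visits finitely many sites before time $t$. The rates are bounded on a finite set, hence there is no explosion. Taking $t=1$ gives the tail of $D$.
\end{proof}

\textbf{The density.} For a function $f$ on $\Omega$, put
\[ R^*f(\omega)=\sum_{x\sim0}f(\tau_x\omega)\gamma^\omega(x)\omega(x,0)-f(\omega)\gamma^\omega(0). \]
Call $g$ a test function if it is bounded, depends on finitely many sites, and vanishes outside $\Omega_M=\{\max_{\|x\|\leq1}\gamma^\omega(x)\leq M\}$ for some $M$. Then $Rg$ is also bounded and depends on finitely many sites. If $f$ is integrable, so is $\1_{\Omega_M}R^*f$, and translation invariance gives $\E[fRg]=\E[gR^*f]$. The same holds under $\P_N$.

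For large $N$, let $f_N=h_N/\E_N[h_N]$. As $x\mapsto f_N(\tau_x\omega)\gamma^\omega(x)$ is proportional to $\pi$, we have $R^*f_N=0$. Regard $f_N$ as a function on $(\Omega,\P)$ of the sites in $(-N/2,N/2]^d$. Then $\E[f_N]=1$, and for each test function $g$ we have $\E[f_NRg]=0$ when $N$ is large. By lemma \ref{lem:main} and a diagonal extraction, a subsequence of $(f_N)$ converges weakly in every $L_p(\P)$, $1<p<\kappa^\Lambda$. Its limit $f\geq0$ satisfies $\E[f]=1$ and
\begin{equation}\label{weak}
\E[fRg]=0\qquad\text{for all test functions }g.
\end{equation}
Thus $\1_{\Omega_M}R^*f=0$ for every $M$, that is, $R^*f=0$ a.s. Set $\Q=f\P$ and $\Q_0=\E[fP_0^\omega(\cdot)]$.

\textbf{Invariance.} Fix a typical $\omega$ and write $\gamma=\gamma^\omega$ and $\mu(x)=f(\tau_x\omega)$. Then $\sum_{x\sim y}\mu(x)\gamma(x)\omega(x,y)=\mu(y)\gamma(y)$ for all $y$. Let $\mu_n(t,y)=\sum_x\mu(x)P_x^\omega(X_t=y,\,t<t_n)$. We have $\mu_0=0$, and decomposing at the last jump gives
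\[ \mu_{n+1}(t,y)=\mu(y)\ee^{-\gamma(y)t}+\int_0^t\sum_{x\sim y}\mu_n(s,x)\gamma(x)\omega(x,y)\,\ee^{-\gamma(y)(t-s)}\,ds. \]
By induction $\mu_n(t,y)\leq\mu(y)$, hence $\sum_x\mu(x)P_x^\omega(X_t=0)\leq\mu(0)$. For measurable $A\subset\Omega$, translation invariance now gives
\[ \Q_0(\overline\omega_t\in A)=\E\Big[\1_A(\omega)\sum_xf(\tau_x\omega)P_x^\omega(X_t=0)\Big]\leq\Q(A). \]
By lemma \ref{lem:explosion} both sides are probability measures in $A$, so they are equal.

\textbf{Ergodicity and uniqueness.} This argument is classical (\cite{Sz}). Since $\P$ is a product measure, a set $A$ such that $\tau_x\omega\in A$ for a.e.\ $\omega\in A$ and all $x\sim0$ has probability $0$ or $1$. As $R^*f=0$, this applies to $\{f=0\}$, so $\Q$ is equivalent to $\P$. As $P_0^\omega(X_1=x)>0$, it also applies to any $A$ with $P_0^\omega(\overline\omega_1\in A)=\1_A(\omega)$ a.s. The stationary Markov chain $(\overline\omega_k)_{k\in\N}$ is therefore ergodic under $\Q_0$.

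For bounded $g$, Birkhoff's theorem gives $\frac1n\sum_{k<n}g(\overline\omega_k)\to\int g\,d\Q$, $P_0^\omega$-a.s., for $\P$-a.e.\ $\omega$. If $\Q'\ll\P$ is invariant, integrating this limit gives $\int g\,d\Q'=\int g\,d\Q$. Theorem \ref{th1} is proved. \qed

\begin{rmq}\label{rem:generator}
We have shown that any probability $f\P$ satisfying \eqref{weak} is stationary. The converse follows from Dynkin's formula, since $g$ and $Rg$ are bounded. So existence and uniqueness hold for either meaning of invariance.
\end{rmq}

\begin{rmq}
In step 3 the sets $K_{s+j}$ contain the last vertex of $\sigma$. The condition $K\cap\partial\Lambda\neq\emptyset$ in theorem \ref{th1} can thus be replaced by $K\not\subset\Lambda$. For $\Lambda=\{0\}$ we have $\gamma^\omega\equiv1$ and the exponent becomes $\kappa$, which gives theorem 1(i) of \cite{S}.
\end{rmq}

\section{Proof of theorem \ref{th2} and corollary \ref{cor}}

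The sign of $v$ comes from an estimate of Sabot and Tournier (\cite{ST}). We give a version of their argument.

\begin{lemma}\label{lem:escape}
We have $\P_0(Z_n\cdot e_1<0\text{ for some }n)\leq\alpha_{1+d}/\alpha_1$, and likewise in the other $2d-1$ directions.
\end{lemma}

\begin{proof}
Let $B=\{1,\dots,N\}^d$ and $F=\{x\in B:x_1=1\}$. Keep the edges that have an endpoint in $B$, and merge $B^c$ into one vertex $\delta$. The weights are balanced at each point of $B$, hence also at $\delta$, so lemma \ref{lem:reversal} applies. Let $\alpha_\delta$ be the total weight leaving $\delta$.

Start the walk at $\delta$. Every cycle $\sigma$ satisfies $\omega_\sigma=\check\omega_{\check\sigma}$, where $\check\sigma$ is the reversed cycle. So the first return to $\delta$ uses a given incoming edge $e$ with quenched probability $\check\omega_{\check e}$, whose mean is $\alpha_e/\alpha_\delta$. Sum this over the edges $(x,x-e_1)$, $x\in F$, and keep only the excursions whose first edge is $(x-e_1,x)$ for some $x\in F$. The environment at $\delta$ is independent of the one in $B$, so
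\[ \frac{\alpha_1}{\alpha_\delta}\sum_{x\in F}\E\big[P_x^\omega(Z\text{ first leaves }B\text{ into }\{y_1=0\})\big]\leq|F|\,\frac{\alpha_{1+d}}{\alpha_\delta}. \]
For fixed $m$ and $N\to\infty$, all but $o(|F|)$ terms of the sum are at least $\P_0(\min_{n\leq m}Z_n\cdot e_1<0)$. Divide by $|F|$, then let $N\to\infty$ and $m\to\infty$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th2}]
The translates of $\omega$ are a.s.\ distinct, so $X_{k+1}-X_k$ is a function of $(\overline\omega_k,\overline\omega_{k+1})$. These increments are therefore stationary and ergodic under $\Q_0$. Since $f\in L_p(\P)$ for some $p>1$, lemma \ref{lem:explosion} and H\"older's inequality show that $D$ is $\Q_0$-integrable. Birkhoff's theorem gives $X_k/k\to v=\int X_1\,d\Q_0$, and the Borel--Cantelli lemma gives $\sup_{t\leq1}\|X_{k+t}-X_k\|=o(k)$. Hence $X_t/t\to v$ a.s.\ under $\Q_0$, and so under the equivalent law $\P_0$.

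We claim that for $l\neq0$,
\begin{equation}\label{linear}
\P_0\big(\inf_tX_t\cdot l>-\infty\big)>0\quad\Longrightarrow\quad v\cdot l>0.
\end{equation}
The argument is the usual one for stationary sums (compare \cite{Kesten}). Choose $a$ with $\P_0(\inf_tX_t\cdot l\geq-a)>0$, and $x\in\Z^d$ with $x\cdot l\geq a+1$. Let
\[ G_k=\{X_j\cdot l\geq X_k\cdot l+1\text{ for all integers }j>k\}. \]
As $P_0^\omega(X_1=x)>0$, the Markov property and translation invariance give $\P_0(G_0)>0$, hence $\Q_0(G_0)>0$. By ergodicity, the times $k$ at which $G_k$ occurs have density $\Q_0(G_0)$. From one such time to the next, $X_k\cdot l$ increases by at least $1$. So $v\cdot l\geq\Q_0(G_0)$, which proves \eqref{linear}.

If $v\cdot l=0$, then \eqref{linear} for $l$ and $-l$ shows that $X_t\cdot l$ oscillates. If $d_\alpha\cdot e_i>0$ for some $i\leq2d$, then lemma \ref{lem:escape} and \eqref{linear} give $v\cdot e_i>0$. If $d_\alpha\cdot e_i=0$, the annealed law of $Z$ is invariant under the reflection that exchanges $e_i$ and $-e_i$. Then $Z_n\cdot e_i$ cannot tend a.s.\ to $+\infty$, nor a.s.\ to $-\infty$, so $v\cdot e_i=0$.
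\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
By remark \ref{rem:lines} we can choose $\Lambda$ with $\kappa^\Lambda>1$. Since $Z_n=X_{t_n}$ and $t_n\to\infty$, the three cases are $v\cdot l>0$, $v\cdot l<0$ and $v\cdot l=0$.
\end{proof}

\section{Proof of theorem \ref{th3}}

We need the moments of the acceleration. They are obtained in \cite{B} by adapting the induction of \cite{Tournier}. Here they follow from lemma \ref{lem:small}.

\begin{lemma}\label{lem:gamma}
For every $\Lambda$ and $0<s<\kappa$, we have $\E[\gamma^\omega(0)^s]<\infty$.
\end{lemma}

\begin{proof}
Let $u(x)$ be the supremum of $\log\omega_\sigma$ over all paths from $0$ to $x$, with $u(0)=0$. This function satisfies \eqref{slope}, and $u\geq-\log(2d)$ at some neighbour of $0$. Stopping a path when it leaves $\Lambda$ and erasing its loops shows that $u\leq-\log\gamma^\omega(0)$ outside $\Lambda$. Suppose that $\gamma^\omega(0)>2d\,\ee^m$, and put $a=-m-\log(2d)$. Then $K_{a+1},\dots,K_{a+m}$ lie in $\Lambda$ and each contains two neighbours. Remark \ref{rem:lines} and lemma \ref{lem:small} give $\P(\gamma^\omega(0)>2d\,\ee^m)\leq(Cm)^{|\Lambda|}\ee^{-\kappa m}$.
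\end{proof}

\begin{proof}[Proof of theorem \ref{th3}]
We may assume $d_\alpha\cdot l>0$.

\textbf{Lower bound.} Fix $0<\beta<s<\kappa$, and $\Lambda$ with $\kappa^\Lambda>s/(s-\beta)$. Let $J_t$ be the number of jumps of $X$ up to time $t$. Then
\[ E_0^\omega[J_1]=E_0^\omega\Big[\int_0^1\gamma^\omega(X_t)\,dt\Big]\leq\sum_x\gamma^\omega(x)P_0^\omega(D\geq\|x\|). \]
Take conjugate exponents $q,q'\in(1,\infty)$ with $sq<\kappa$ and $sq'\geq1$. The map $y\mapsto y^s$ is concave and subadditive, so H\"older's inequality and lemmas \ref{lem:explosion} and \ref{lem:gamma} give
\[ \E_0[J_1^s]\leq\E[\gamma^\omega(0)^{sq}]^{1/q}\sum_x\P_0(D\geq\|x\|)^{1/q'}<\infty. \]
As $f\in L_{s/(s-\beta)}(\P)$, it follows that $J_1^\beta$ is $\Q_0$-integrable. Birkhoff's theorem yields $J_k^\beta\leq\sum_{j<k}(J_{j+1}-J_j)^\beta=O(k)$ a.s., and therefore $n^\beta=O(t_n)$. By theorem \ref{th2}, $Z_n\cdot l\sim(v\cdot l)\,t_n$ with $v\cdot l>0$. Hence $\liminf\log(Z_n\cdot l)/\log n\geq\beta$ a.s., for every $\beta<\kappa$.

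\textbf{Upper bound.} As in \cite{Tournier} and \cite{B}, we use traps made of one edge. Let $i\leq d$ maximize $\alpha_i+\alpha_{i+d}$, and choose $z=\pm e_i$ with $z\cdot l\geq0$. When $Z\cdot l$ first equals $2j$, at a site $x$, neither $x$ nor $x+z$ has been visited before. Given the past, the walk then spends its next $2n$ steps in $\{x,x+z\}$ with probability
\[ \E[\omega(0,z)^n]\;\E[\omega(z,0)^n]\geq cn^{-\kappa}, \]
because the $n$-th moment of the Beta$(a,b)$ law is of order $n^{-b}$. Whether this happens is decided by the time level $2j+2$ is reached. To reach level $2k$ within $n$ steps, the walk must avoid it for $j=0,\dots,k-1$. So
\[ \P_0(Z_n\cdot l\geq2k)\leq(1-cn^{-\kappa})^k. \]
Take $k=\lceil n^{\kappa+\epsilon}\rceil$ with $\epsilon>0$ arbitrary, and apply the Borel--Cantelli lemma.
\end{proof}

\appendix
\section{Proof of lemma \ref{lem:reversal}}

This proof is the one in \cite{ST2}, which shortens that of \cite{ST}. Let $\sigma_1,\dots,\sigma_m$ be cycles, not necessarily simple or distinct, and let $n_e$ be the total number of times they cross $e$. Put $n_x=\sum_{\underline e=x}n_e$ and $\alpha_x=\sum_{\underline e=x}\alpha_e$. With $(a)_n=a(a+1)\cdots(a+n-1)$, the moments of the Dirichlet law give
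\[ \E\Big[\prod_j\check\omega_{\check\sigma_j}\Big]=\E\Big[\prod_j\omega_{\sigma_j}\Big]=\frac{\prod_e(\alpha_e)_{n_e}}{\prod_x(\alpha_x)_{n_x}}. \]
Both $n_x$ and $\alpha_x$ are unchanged if we sum over incoming edges instead. So the right side equals $\E[\prod_j\omega'_{\check\sigma_j}]$, where $\omega'$ is a Dirichlet environment on the reversed graph. The cycle weights of $\check\omega$ and $\omega'$ lie in $[0,1]$ and have the same joint moments, hence the same joint law.

Finally, the cycle weights determine the environment. By recurrence, the transition probability of an edge $e$ is the total weight of the cycles that begin with $e$ and stop at their first return to $\underline e$. \qed

\begin{thebibliography}{99}

\bibitem{Sz} Bolthausen, Erwin; Sznitman, Alain-Sol; \textit{Ten lectures on random media}. DMV Seminar 32, Birkh\"auser, Basel, 2002.

\bibitem{B} Bouchet, \'Elodie; \textit{Sub-ballistic random walk in Dirichlet environment}. Electron. J. Probab. 18 (2013), no. 58, 1--25. arXiv:1205.5709.

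\bibitem{Kesten} Kesten, Harry; \textit{Sums of stationary sequences cannot grow slower than linearly}. Proc. Amer. Math. Soc. 49 (1975), 205--211.

\bibitem{OAI} OpenAI; \textit{A directional zero--one law under strict ellipticity}. Preprint, September 2026, github.com/openai/math.

\bibitem{Poudevigne} Poudevigne, R\'emy; \textit{Limit theorem for sub-ballistic random walks in Dirichlet environment in dimension $d\geq3$}. arXiv:1909.03866.

\bibitem{S2} Sabot, Christophe; \textit{Random walks in random Dirichlet environment are transient in dimension $d\geq3$}. Probab. Theory Related Fields 151 (2011), 297--317.

\bibitem{S} Sabot, Christophe; \textit{Random Dirichlet environment viewed from the particle in dimension $d\geq3$}. Ann. Probab. 41 (2013), 722--743.

\bibitem{ST} Sabot, Christophe; Tournier, Laurent; \textit{Reversed Dirichlet environment and directional transience of random walks in Dirichlet environment}. Ann. Inst. Henri Poincar\'e Probab. Stat. 47 (2011), 1--8.

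\bibitem{ST2} Sabot, Christophe; Tournier, Laurent; \textit{Random walks in Dirichlet environment: an overview}. Ann. Fac. Sci. Toulouse Math. (6) 26 (2017), 463--509.

\bibitem{Tournier} Tournier, Laurent; \textit{Integrability of exit times and ballisticity for random walks in Dirichlet environment}. Electron. J. Probab. 14 (2009), no. 16, 431--451.

\end{thebibliography}

\end{document}
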